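\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hg}{\mathcal H^{\gamma/2}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\title[Boundary driven exclusion with long jumps]
{A short proof of the hydrodynamic limit for the boundary driven
super-diffusive symmetric exclusion}
\author{Claude}
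\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernardin, Cardoso, Gon\c calves and
Scotta on the hydrodynamic limit of the symmetric exclusion process with jumps
of infinite variance and infinitely extended reservoirs. One argument covers
the five regimes of the model. The empirical density concentrates around its
mean, the mean is the gradient flow of a quadratic energy, and the boundary
values are controlled by this energy through one application of the
Cauchy--Schwarz inequality. No entropy estimate, replacement lemma or tightness
in path space is needed. The proof includes the critical point $\gamma=1$,
$\theta=0$, which those authors left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hydrodynamic limit is a law of large numbers which turns the random motion of
many interacting particles into a deterministic equation for their density. For
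the symmetric exclusion process on $\ZZ$, the equation depends on the tail of
the jump law $p$. It is the heat equation if $p$ has finite variance, and a
fractional heat equation if $p(z)$ decays like $|z|^{-1-\gamma}$ with
$\gamma\in(0,2)$, see \cite{J1}. When the particles are confined to a box and
exchanged with reservoirs, one must also find the boundary conditions. This is
more delicate in the second case, where the equation is non-local.

We consider the model of \cite{BJ,BGJ1,BGJ2}. Particles move in
$\Lambda_N=\{1,\dots,N-1\}$. Every site to the left of $\Lambda_N$ is a
reservoir of density $\alpha$, and every site to the right is a reservoir of
density $\beta$. The rates of exchange with the reservoirs are multiplied by
$\kappa N^{-\theta}$.

For nearest-neighbour jumps, the passage from Dirichlet to Robin and Neumann
conditions as $\theta$ grows was established in \cite{BMNS}. Long jumps with
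$\gamma>2$ were treated in \cite{BGJ1}, and the range $\gamma\in(1,2)$,
$\theta\le0$ in \cite{BGJ2}. Bernardin, Cardoso, Gon\c calves and Scotta
\cite[Theorem 2.18]{BCGS} then obtained the limit for all $\gamma\in(0,2)$ and
$\theta\in\RR$, except at $(\gamma,\theta)=(1,0)$, where uniqueness of weak
solutions was missing. Their proof follows the entropy method of \cite{GPV}. It
identifies the boundary conditions through four replacement lemmas, one of which
needs a multi-scale argument and a moving particle lemma. It also needs the
$L^1$ convergence of the discrete generator up to the boundary. Replacement
lemmas are again used for the boundary conditions of a long-range
Ginzburg--Landau dynamics in the recent work \cite{BGM}. For exclusion processes
whose jumps have infinite mean, \cite{GKX} avoids the entropy method and shows
that limit points are weak solutions.

Our aim is to prove the whole theorem of \cite{BCGS}, together with the missing
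point, by a short argument. The generator preserves affine functions of the
configuration, and this has two consequences. First, from a fixed initial
configuration the empirical density has variance $O(1/N)$. Second, the mean
profile $\rho^N_t$ is the gradient flow of an explicit quadratic energy $J_N$,
so that $J_N(\rho_t^N)=O(1/t)$. What remains is a question with no time and no
randomness: to describe the weak limits of functions on $\Lambda_N$ with bounded
energy.

The boundary conditions, which are the main difficulty in \cite{BCGS}, then come
from the identity
\begin{equation}\label{eq:key}
\frac1\ell\sum_{x=1}^{\ell}f(x)-f(1)
=\sum_{1\le y<x\le \ell}\frac{f(x)-f(y)}{x(x-1)} .
\end{equation}
For $\gamma>1$, the Cauchy--Schwarz inequality bounds its right-hand side by
$(\ell/N)^{(\gamma-1)/2}$ times the square root of the energy, up to a constant.
This takes the place of the replacement lemmas and of the moving particle lemma.
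The convergence of the discrete generator is also avoided: we pass to the limit
in the Dirichlet form, where dominated convergence is enough. Finally,
uniqueness is proved in the energy space of each equation. No Hardy inequality
is then required, and this is why $(\gamma,\theta)=(1,0)$ is no longer
exceptional. Apart from basic analysis, we only import three textbook facts on
fractional Sobolev spaces, stated in Subsection \ref{sec:spaces}. The price of
this simplicity is that, unlike the entropy method, the proof is tied to the
linear structure of the model.

Several of the ingredients are known. The reduction of a symmetric exclusion
process to a one-particle problem goes back to Nagy \cite{Nagy} and was
developed by Faggionato \cite{Fag} and Jara \cite{J2}. Lemma \ref{lem:var} is a
version of the estimate behind that reduction. The work closest to ours in
method is that of Dello Schiavo, Portinale and Sau \cite{DPS}, who use duality
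and convergence of semigroups to treat nearest-neighbour jumps with slow or fast
reservoirs in Lipschitz domains, without replacement lemmas. The bound $O(1/t)$
is the usual smoothing estimate for convex gradient flows \cite{Bre}. Lemma
\ref{lem:form} is in the spirit of Mosco convergence, for which see \cite{CKK}
in the setting of jump processes. Our use of \eqref{eq:key} is an instance of
the bound of an effective resistance by the energy of a flow
\cite[Chapter 2]{LP}. Testing an equation against the time integral of its
solution is a classical way to prove uniqueness, also used in \cite{BGJ2,BCGS}.

Section \ref{sec:results} contains the model, the equations and the theorem. The
theorem is proved in Section \ref{sec:proof}, using the uniqueness result of
Section \ref{sec:uniq} and the deterministic lemmas of Section \ref{sec:tech}.

\section{Statement of results}\label{sec:results}

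\subsection{The model}

Fix $\gamma\in(0,2)$, $\theta\in\RR$, $\kappa>0$, $\alpha,\beta\in[0,1]$ and
$T>0$. Let $p(0)=0$ and $p(z)=c_\gamma|z|^{-1-\gamma}$ for
$z\in\ZZ\setminus\{0\}$, where $c_\gamma>0$ normalizes $p$. Put
\[
R(x)=\sum_{z\ge x}p(z)\quad(x\ge1),\qquad
m=\sum_{z\ge1}zp(z)=\sum_{x\ge1}R(x).
\]
Thus $m<\infty$ exactly when $\gamma>1$. For
$\eta\in\Omega_N=\{0,1\}^{\Lambda_N}$, let $\sigma^{x,y}\eta$ be $\eta$ with the
values at $x$ and $y$ exchanged, let $\sigma^x\eta$ be $\eta$ with the value at
$x$ flipped, and let $c_x(\eta;\delta)=(1-\delta)\eta(x)+\delta(1-\eta(x))$. The
generator is
\begin{align*}
L_NF(\eta)={}&\frac12\sum_{x,y\in\Lambda_N}p(x-y)
\,[F(\sigma^{x,y}\eta)-F(\eta)]\\
&+\frac{\kappa}{N^\theta}\sum_{x\in\Lambda_N}
\big\{R(x)c_x(\eta;\alpha)+R(N-x)c_x(\eta;\beta)\big\}
[F(\sigma^x\eta)-F(\eta)].
\end{align*}
We denote by $\eta^N_t$ the Markov process generated by $\Theta(N)L_N$, where
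\[
\Theta(N)=N^{\gamma+\min\{\theta,0\}}.
\]
Its law is $\PP_\mu$ when the initial distribution is $\mu$, and $\PP_\xi$ when
it starts from the configuration $\xi$.

\subsection{Function spaces and the regional fractional Laplacian}
\label{sec:spaces}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of
$L^2=L^2(0,1)$, and $\wto$ for weak convergence in an $L^2$ space. Constants
hidden in $\lesssim$ never depend on $N$. Let
\[
\la f,G\ra_{\gamma/2}=\frac{c_\gamma}2\iint_{(0,1)^2}
\frac{(f(u)-f(v))(G(u)-G(v))}{|u-v|^{1+\gamma}}\,du\,dv,
\qquad \|f\|_{\gamma/2}^2=\la f,f\ra_{\gamma/2}.
\]
The Hilbert space $\Hg$ consists of the functions with
$\|f\|^2+\|f\|^2_{\gamma/2}<\infty$. The space $H^{\gamma/2}(\RR)$ is defined in
the same way, with $\RR$ in place of $(0,1)$. We use the following facts, for
which see \cite[Sections 1.4.2, 1.4.4 and 1.5.1]{Gri}, and also \cite{FSV} for
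the last one.
\begin{enumerate}[(S1)]
\item $C^\infty([0,1])$ is dense in $\Hg$.
\item If $\gamma>1$, then $\Hg$ embeds continuously in $C([0,1])$, and
$C_c^\infty((0,1))$ is dense in $\{f\in\Hg: f(0)=f(1)=0\}$.
\item For every $\gamma\in(0,2)$, $C_c^\infty((0,1))$ is dense in
$\{f\in H^{\gamma/2}(\RR): f=0\text{ a.e. outside }(0,1)\}$.
\end{enumerate}
When $\gamma>1$, elements of $\Hg$ are identified with their continuous
versions.

The regional fractional Laplacian is
$\LL G=\lim_{\epsilon\to0}\LL^\epsilon G$, where
\[
\LL^\epsilon G(u)=c_\gamma\int_0^1\mathbf 1_{|u-v|\ge\epsilon}\,
\frac{G(v)-G(u)}{|u-v|^{1+\gamma}}\,dv .
\]
For $G\in C^2([0,1])$ and bounded $f\in\Hg$, we have $\LL G\in L^1$ and
\begin{equation}\label{eq:ibp}
-\la f,\LL G\ra=\la f,G\ra_{\gamma/2}.
\end{equation}
This is \cite[Theorem 3.3]{GM}, and here is the short proof. Let
$d=\min\{u,1-u\}$. The linear term of the Taylor expansion of $G$ at $u$
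integrates to zero over $\epsilon\le|v-u|<d$. Hence $\LL^\epsilon G(u)$
converges, and $|\LL^\epsilon G(u)|\lesssim1+\int_d^1z^{-\gamma}dz$ uniformly in
$\epsilon$. This bound is integrable in $u$. By symmetry, \eqref{eq:ibp} holds
when both kernels are restricted to $|u-v|\ge\epsilon$, and dominated
convergence concludes.

\subsection{Hydrodynamic equations}

Let $r^-(u)=c_\gamma\gamma^{-1}u^{-\gamma}$ and $r^+(u)=r^-(1-u)$, and put
$V_0=\alpha r^-+\beta r^+$ and $V_1=r^-+r^+$. The parameters fall into five
regimes. To each we attach two measures $\nu^-,\nu^+$ on $[0,1]$ and a space
$\cC$ of test functions.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline
Regime & Parameters & Equation & $\nu^-,\ \nu^+$ & $\cC$\\
\hline
(Neu) & $\theta>\max\{0,\gamma-1\}$ & $\partial_t\rho=\LL\rho$, Neumann
 & $0,\ 0$ & $C^\infty([0,1])$\\
(Rob) & $\theta=\gamma-1>0$ & $\partial_t\rho=\LL\rho$, Robin
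 & $\kappa m\delta_0,\ \kappa m\delta_1$ & $C^\infty([0,1])$\\
(Dir) & $0<\theta<\gamma-1$ & $\partial_t\rho=\LL\rho$, Dirichlet
 & $0,\ 0$ & $C_c^\infty((0,1))$\\
(RD) & $\theta=0$ & $\partial_t\rho=\LL\rho+\kappa(V_0-V_1\rho)$
 & $\kappa r^-du,\ \kappa r^+du$ & $C_c^\infty((0,1))$\\
(Reac) & $\theta<0$ & $\partial_t\rho=\kappa(V_0-V_1\rho)$
 & $\kappa r^-du,\ \kappa r^+du$ & $C_c^\infty((0,1))$\\
\hline
\end{tabular}
\end{center}
Set $a=1$ if $\theta\ge0$ and $a=0$ if $\theta<0$. Terms multiplied by $a=0$ are
omitted. A \emph{space-time test function} is a function $G$ such that
$G_t\in\cC$ for every $t$, and $G$, $\partial_tG$, $\partial_uG$ are continuous
on $[0,T]\times[0,1]$.

\begin{definition}\label{def:weak}
Let $g:[0,1]\to[0,1]$ be measurable. A measurable function
$\rho:[0,T]\times[0,1]\to[0,1]$ is a \emph{weak solution} with initial condition
$g$ if:
\begin{enumerate}[i)]
\item when $\theta\ge0$, $\rho\in L^2(0,T;\Hg)$;
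\item when $\theta\le0$,
$\displaystyle\int_0^T\!\!\int_0^1\Big\{\frac{(\alpha-\rho_t(u))^2}{u^\gamma}
+\frac{(\beta-\rho_t(u))^2}{(1-u)^\gamma}\Big\}\,du\,dt<\infty$;
\item in (Dir), $\rho_t(0)=\alpha$ and $\rho_t(1)=\beta$ for a.e.\ $t$;
\item for every $t\in[0,T]$ and every space-time test function $G$,
\begin{multline*}
\la\rho_t,G_t\ra-\la g,G_0\ra-\int_0^t\la\rho_s,(\partial_s+a\LL)G_s\ra\,ds\\
=\int_0^t\Big\{\int(\alpha-\rho_s)G_s\,d\nu^-
+\int(\beta-\rho_s)G_s\,d\nu^+\Big\}\,ds .
\end{multline*}
\end{enumerate}
\end{definition}

In the order of the table, these are Definitions 2.7, 2.11, 2.10, 2.8 and 2.13
of \cite{BCGS}, with $\hat\kappa=\kappa m$ in (Rob) and $\hat\kappa=\kappa$ in
(RD) and (Reac). To treat them together, define
\begin{align*}
J(f)&=a\|f\|_{\gamma/2}^2+\int(f-\alpha)^2d\nu^-+\int(f-\beta)^2d\nu^+,\\
B(f,G)&=a\la f,G\ra_{\gamma/2}+\int(f-\alpha)G\,d\nu^-+\int(f-\beta)G\,d\nu^+,
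\end{align*}
with $J(f)=\infty$ if $a=1$ and $f\notin\Hg$. Conditions i) and ii) together say
that
\begin{equation}\label{eq:finite}
\int_0^TJ(\rho_t)\,dt<\infty .
\end{equation}
Given this, \eqref{eq:ibp} turns the identity in iv) into
\begin{equation}\label{eq:weak}
\la\rho_t,G_t\ra-\la g,G_0\ra-\int_0^t\la\rho_s,\partial_sG_s\ra\,ds
=-\int_0^tB(\rho_s,G_s)\,ds .
\end{equation}

\begin{prop}\label{prop:uniq}
In every regime, two weak solutions with the same initial condition are equal as
elements of $L^2$ at each time $t\in[0,T]$.
\end{prop}

The proof is in Section \ref{sec:uniq}.

\subsection{Hydrodynamic limit}

A sequence of probability measures $\mu_N$ on $\Omega_N$ is \emph{associated
with} $g$ if, for every $G\in C([0,1])$, the sum
$N^{-1}\sum_{x\in\Lambda_N}G(x/N)\eta(x)$ converges to $\la g,G\ra$ in
$\mu_N$-probability.

\begin{thm}[Hydrodynamic limit]\label{thm:main}
Let $\gamma\in(0,2)$ and $\theta\in\RR$. Let $g:[0,1]\to[0,1]$ be measurable and
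let $(\mu_N)$ be associated with $g$. There is a unique weak solution $\rho$
with initial condition $g$, and for all $t\in[0,T]$, $G\in C([0,1])$ and
$\delta>0$,
\[
\lim_{N\to\infty}\PP_{\mu_N}\bigg(\Big|\frac1{N-1}\sum_{x\in\Lambda_N}
G\big(\tfrac xN\big)\eta^N_t(x)-\int_0^1G(u)\rho_t(u)\,du\Big|>\delta\bigg)=0 .
\]
\end{thm}

This contains \cite[Theorem 2.18]{BCGS}, where $(\gamma,\theta)\neq(1,0)$ and
$\alpha,\beta\in(0,1)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The action of the generator}

We identify a function $f$ on $\Lambda_N$ with the step function equal to $f(x)$
on $[x/N,(x+1)/N)$ and to $0$ on $[0,1/N)$. Then
$\la f,H\ra=N^{-1}\sum_xf(x)H(x)$ for two such functions. For $G\in C([0,1])$ we
put $G^N(x)=G(x/N)$, so that $G^N\to G$ in $L^2$. The empirical average in the
theorem differs from $\la\eta^N_t,G^N\ra$ by at most $\|G\|_\infty/N$, so we
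work with the latter.

Define
\begin{gather*}
a_N=N^{\min\{\theta,0\}},\qquad
k_N^-(x)=\kappa N^{\gamma-\max\{\theta,0\}}R(x),\qquad
k_N^+(x)=k_N^-(N-x),\\
\cE_N(f,H)=\frac{N^{\gamma-1}}2\sum_{x,y\in\Lambda_N}
p(x-y)(f(x)-f(y))(H(x)-H(y)),\qquad \cE_N(f)=\cE_N(f,f).
\end{gather*}
The discrete versions of $J$ and $B$, and the quadratic part of the energy, are
\begin{align*}
J_N(f)&=a_N\cE_N(f)+\la k_N^-,(f-\alpha)^2\ra+\la k_N^+,(f-\beta)^2\ra,\\
B_N(f,H)&=a_N\cE_N(f,H)+\la k_N^-(f-\alpha)+k_N^+(f-\beta),H\ra,\\
Q_N(H)&=a_N\cE_N(H)+\la k_N^-+k_N^+,H^2\ra .
\end{align*}
Expanding the squares and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:alg}
J_N(f+H)=J_N(f)+2B_N(f,H)+Q_N(H),\qquad B_N(f,H)^2\le J_N(f)\,Q_N(H).
\end{equation}
Since $c_x(\eta;\delta)(1-2\eta(x))=\delta-\eta(x)$, we have
\[
\Theta(N)L_N\eta(x)=a_NN^\gamma\sum_{y\in\Lambda_N}p(x-y)(\eta(y)-\eta(x))
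+k_N^-(x)(\alpha-\eta(x))+k_N^+(x)(\beta-\eta(x)).
\]
We multiply by $H(x)/N$, sum over $x$ and use the symmetry of $p$. This gives
\begin{equation}\label{eq:gen}
\Theta(N)L_N\la\eta,H\ra=-B_N(\eta,H)=-\la\eta,A_NH\ra-B_N(0,H),
\end{equation}
where $A_N$ is the symmetric matrix such that $\la H,A_NH\ra=Q_N(H)$.

\subsection{Concentration}

\begin{lem}\label{lem:var}
For every $\xi\in\Omega_N$, $t\ge0$ and $H:\Lambda_N\to\RR$, the variance of
$\la\eta^N_t,H\ra$ under $\PP_\xi$ is at most $\|H\|^2/(2N)$.
\end{lem}

\begin{proof}
Let $S_t$ be the semigroup of the process and $F_H(\eta)=\la\eta,H\ra$. The
quantity $\Gamma(F)=\Theta(N)\{L_N(F^2)-2FL_NF\}$ is the sum, over all
transitions, of the rate times the squared increment of $F$. An exchange between
$x$ and $y$ changes $F_H$ by at most $|H(x)-H(y)|/N$. A flip at $x$ changes it
by $\pm H(x)/N$ and has rate at most $k_N^-(x)+k_N^+(x)$. Therefore
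\begin{equation}\label{eq:gamma}
\Gamma(F_H)\le Q_N(H)/N .
\end{equation}
By \eqref{eq:gen}, $S_sF_H$ equals $F_{H_s}$ plus a constant, where
$H_s=e^{-sA_N}H$. The derivative of $s\mapsto S_{t-s}[(S_sF_H)^2]$ is thus
$-S_{t-s}\Gamma(F_{H_s})$, and
\[
S_t(F_H^2)-(S_tF_H)^2=\int_0^tS_{t-s}\Gamma(F_{H_s})\,ds
\le\frac1N\int_0^tQ_N(H_s)\,ds=\frac{\|H\|^2-\|H_t\|^2}{2N}.\qedhere
\]
\end{proof}

\subsection{Energy estimate}

Let $\rho^N_t(x)=\EE_{\mu_N}[\eta^N_t(x)]\in[0,1]$. Since $B_N$ is affine in its
first argument, \eqref{eq:gen} gives the closed equation
\begin{equation}\label{eq:mean}
\la\partial_t\rho^N_t,H\ra=-B_N(\rho^N_t,H)
\qquad\text{for all }H:\Lambda_N\to\RR .
\end{equation}
Let $h(u)=\alpha+(\beta-\alpha)u$. The following bounds are checked in
Subsection \ref{sec:res}.

\begin{lem}\label{lem:bounds}
We have $J_N(h^N)\lesssim1$, and
$Q_N(G^N)\lesssim\|G\|_\infty^2+\|G'\|_\infty^2$ uniformly in $G\in\cC$.
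\end{lem}

\begin{prop}\label{prop:energy}
There is a constant $C$ such that, for all $N$ and $t\in(0,T]$,
\[
t\,J_N(\rho^N_t)\le\int_0^tJ_N(\rho^N_s)\,ds\le C .
\]
\end{prop}

\begin{proof}
By \eqref{eq:alg} and \eqref{eq:mean},
\begin{align*}
\tfrac d{dt}J_N(\rho^N_t)&=2B_N(\rho^N_t,\partial_t\rho^N_t)
=-2\|\partial_t\rho^N_t\|^2\le0,\\
\tfrac d{dt}\|\rho^N_t-h^N\|^2&=2B_N(\rho^N_t,h^N-\rho^N_t)
\le J_N(h^N)-J_N(\rho^N_t).
\end{align*}
The first line gives the first inequality. Integrating the second line gives
$\int_0^tJ_N(\rho_s^N)\,ds\le1+TJ_N(h^N)$, which is bounded by Lemma
\ref{lem:bounds}.
\end{proof}

\subsection{Characterization of the limit points}

The five regimes are distinguished by the next statement, which involves neither
time nor randomness. It is proved in Section \ref{sec:tech}.

\begin{prop}\label{prop:static}
Let $f_N:\Lambda_N\to[0,1]$. Suppose that, along a sequence $N\to\infty$, we
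have $f_N\wto f$ and $\sup_NJ_N(f_N)<\infty$. Then, along this sequence:
\begin{enumerate}[a)]
\item $J(f)\le\liminf_NJ_N(f_N)$;
\item $B_N(f_N,G^N)\to B(f,G)$ for every $G\in\cC$;
\item in \textup{(Dir)}, $f(0)=\alpha$ and $f(1)=\beta$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:mean}
If $(\mu_N)$ is associated with $g$, then a weak solution $\rho$ with initial
condition $g$ exists, and $\rho^N_t\wto\rho_t$ for every $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $G$ be a space-time test function. By \eqref{eq:mean},
\begin{equation}\label{eq:discweak}
\la\rho^N_t,G^N_t\ra-\la\rho^N_0,G^N_0\ra
-\int_0^t\la\rho^N_s,\partial_sG^N_s\ra\,ds
=-\int_0^tB_N(\rho^N_s,G^N_s)\,ds .
\end{equation}
By \eqref{eq:alg}, Lemma \ref{lem:bounds} and Proposition \ref{prop:energy},
\begin{equation}\label{eq:dom}
|B_N(\rho^N_s,G^N_s)|\lesssim s^{-1/2},\qquad s\in(0,T].
\end{equation}
In particular, for each $G\in\cC$ the functions $t\mapsto\la\rho^N_t,G^N\ra$ are
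equicontinuous on $[0,T]$. Recall that $0\le\rho^N\le1$ and that $\cC$ is dense
in $L^2$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every
subsequence has a further subsequence along which $\rho^N_t\wto\rho_t$ for all
$t\in[0,T]$, with $t\mapsto\rho_t$ weakly continuous. We take the jointly
measurable, $[0,1]$-valued version of $\rho$ given by the upper limit of the
dyadic averages of $\rho_t$. Since $(\mu_N)$ is associated with $g$, bounded
convergence gives $\rho_0=g$.

For each fixed $s>0$, the energies $J_N(\rho^N_s)\le C/s$ are bounded, so
Proposition \ref{prop:static} applies to $f_N=\rho^N_s$. Part a), Fatou's lemma
and Proposition \ref{prop:energy} give \eqref{eq:finite}. Part c) gives
condition iii). Part b) and \eqref{eq:dom} allow us to pass to the limit in
\eqref{eq:discweak} by dominated convergence, which gives \eqref{eq:weak}. Hence
$\rho$ is a weak solution. By Proposition \ref{prop:uniq} it does not depend on
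the subsequence, so the whole sequence converges.
\end{proof}

\subsection{Conclusion}

Existence and uniqueness of $\rho$ are given by Propositions \ref{prop:mean} and
\ref{prop:uniq}. Fix $t$ and $G\in C([0,1])$, and put
$\phi_N(\xi)=\EE_\xi\la\eta^N_t,G^N\ra$. By Lemma \ref{lem:var},
\[
\EE_{\mu_N}\big[\big(\la\eta^N_t,G^N\ra-\phi_N(\eta^N_0)\big)^2\big]
\le\frac{\|G\|_\infty^2}{2N}.
\]
It is therefore enough to show that $\phi_N\to\la\rho_t,G\ra$ in
$\mu_N$-probability.

Suppose this fails. After replacing $G$ by $-G$ if necessary, there is
$\delta\in(0,1)$ such that the event $E_N=\{\phi_N>\la\rho_t,G\ra+\delta\}$
satisfies $\mu_N(E_N)\ge\delta$ for infinitely many $N$. Let
$\mu_N'=\mu_N(\,\cdot\mid E_N)$ for these $N$, and $\mu'_N=\mu_N$ for the
others. Since $\mu_N'\le\mu_N/\delta$, the sequence $(\mu'_N)$ is also
associated with $g$. Proposition \ref{prop:mean}, applied to $(\mu_N')$, gives
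$\int\phi_N\,d\mu'_N\to\la\rho_t,G\ra$. This contradicts the definition of
$E_N$, and Theorem \ref{thm:main} is proved. \qed

\begin{rem}
Although the theorem does not ask for it, the supremum over $t\in[0,T]$ can be
put inside the probability. By approximation in $L^2$, it suffices to consider
$G\in C_c^\infty((0,1))$, extended by zero. The symmetry of $p$ gives
\[
N^\gamma\Big|\sum_{z\in\ZZ}p(z)\big[G(\tfrac{x+z}N)-G(\tfrac xN)\big]\Big|
\lesssim N^\gamma\sum_{z\in\ZZ}p(z)\min\{z^2/N^2,1\}\lesssim1,
\]
and $N^\gamma\{R(x)+R(N-x)\}G(x/N)$ is bounded. So the drift \eqref{eq:gen} of
$\la\eta^N_t,G^N\ra$ is bounded uniformly in $N$ and $\eta$. Its martingale part
tends to zero uniformly on $[0,T]$, in probability, by \eqref{eq:gamma}, Lemma
\ref{lem:bounds} and Doob's inequality. As $t\mapsto\la\rho_t,G\ra$ is
continuous, it is enough to apply the theorem on a fine grid of times.
\end{rem}

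\section{Uniqueness of weak solutions}\label{sec:uniq}

We prove Proposition \ref{prop:uniq}. Let
\[
Q(f,G)=a\la f,G\ra_{\gamma/2}+\int fG\,d(\nu^-+\nu^+).
\]
Let $\cV$ be the space of $f\in L^2$ with $Q(f,f)<\infty$, where in (Dir) we
also require $f(0)=f(1)=0$. With the squared norm $\|f\|^2+Q(f,f)$, it is a
separable Hilbert space in which $\cC$ is dense. Indeed:
\begin{itemize}
\item In (Neu) and (Rob), $\cV=\Hg$, and (S1) applies. In (Rob) the two norms
are equivalent by the embedding in (S2).
\item In (Dir), the claim is (S2).
\item In (RD), extend $f$ by zero. Then
\[
\frac{c_\gamma}2\iint_{\RR^2}\frac{(f(u)-f(v))^2}{|u-v|^{1+\gamma}}\,du\,dv
=\|f\|^2_{\gamma/2}+\int_0^1f^2V_1\,du .
\]
So $\cV$ is the space in (S3), with an equivalent norm. This holds for
$\gamma=1$ as well.
\item In (Reac), $\cV=L^2((0,1),(1+\kappa V_1)du)$, whose weight is continuous
on $(0,1)$.
\end{itemize}

Let $\rho^1,\rho^2$ be weak solutions with the same initial condition, and
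$w=\rho^1-\rho^2$. We have $Q(w_t,w_t)\le2J(\rho^1_t)+2J(\rho^2_t)$. By
\eqref{eq:finite} and condition iii), $w\in L^2(0,T;\cV)$. Hence
$W_t=\int_0^tw_s\,ds$ belongs to $\cV$ for every $t$. Subtracting the identities
\eqref{eq:weak} for a time-independent $G\in\cC$, we find
\begin{equation}\label{eq:uniq}
\la w_t,G\ra=-Q(W_t,G),\qquad t\in[0,T].
\end{equation}
Both sides are continuous in $G\in\cV$, so we may take $G=W_t$. Then
\[
\|W_t\|^2=2\int_0^t\la w_s,W_s\ra\,ds=-2\int_0^tQ(W_s,W_s)\,ds\le0 .
\]
Thus $W=0$, and \eqref{eq:uniq} gives $w_t=0$ for every $t$. \qed

\section{Technical lemmas}\label{sec:tech}

In this section we prove Lemma \ref{lem:bounds} and Proposition
\ref{prop:static}. We use the following observation twice.
\begin{enumerate}
\item[(W)] Let $U\subset\RR^d$ be open. Suppose that $F_N\wto F$ in $L^2(U)$,
that $\omega_N$ converges locally uniformly on $U$ to a continuous function
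$\omega$, and that $\omega_NF_N$ is bounded in $L^2(U)$. Then
$\omega_NF_N\wto\omega F$ in $L^2(U)$. In particular,
$\int(\omega F)^2\le\liminf_N\int(\omega_NF_N)^2$.
\end{enumerate}
Indeed, testing against $C_c(U)$ shows that every weak limit point of
$\omega_NF_N$ equals $\omega F$.

\subsection{Convergence of the discrete Dirichlet forms}

\begin{lem}\label{lem:form}
For $G\in C^1([0,1])$ we have $\cE_N(G^N)\lesssim\|G'\|_\infty^2$. If moreover
$f_N\wto f$ and $\sup_N\cE_N(f_N)<\infty$, then $f\in\Hg$ and
\[
\|f\|_{\gamma/2}^2\le\liminf_N\cE_N(f_N),\qquad
\cE_N(f_N,G^N)\to\la f,G\ra_{\gamma/2}.
\]
\end{lem}

\begin{proof}
Let $U=\{(u,v)\in(0,1)^2:u\ne v\}$, and write $x=\lfloor Nu\rfloor$,
$y=\lfloor Nv\rfloor$. On $U$ define
\[
\omega_N(u,v)=\big(\tfrac12N^{1+\gamma}p(x-y)\big)^{1/2}\,
\mathbf 1_{x,y\in\Lambda_N},\qquad
\omega(u,v)=\big(\tfrac12c_\gamma|u-v|^{-1-\gamma}\big)^{1/2}.
\]
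Then $\omega_N\to\omega$ locally uniformly on $U$. With
$\nabla f(u,v)=f(u)-f(v)$, we have
\[
\cE_N(f_N,G^N)=\iint_U(\omega_N\nabla f_N)(\omega_N\nabla G^N),\qquad
\la f,G\ra_{\gamma/2}=\iint_U(\omega\nabla f)(\omega\nabla G).
\]
Where $\omega_N\neq0$ we have $x\neq y$, so $|u-v|/2\le|x-y|/N\le1$ and
\[
(\omega_N\nabla G^N)^2\le c_\gamma\|G'\|_\infty^2\Big|\frac{x-y}N\Big|^{1-\gamma}
\lesssim\|G'\|_\infty^2\big(1+|u-v|^{1-\gamma}\big).
\]
The last function is integrable because $\gamma<2$. This proves the first claim.
By dominated convergence, it also shows that
$\omega_N\nabla G^N\to\omega\nabla G$ strongly in $L^2(U)$. On the other hand,
$\nabla f_N\wto\nabla f$, so (W) gives $\omega_N\nabla f_N\wto\omega\nabla f$.
The remaining claims follow.
\end{proof}

\subsection{The value of the profile at the boundary}

\begin{lem}\label{lem:trace}
Let $\gamma\in(1,2)$ and $f_N:\Lambda_N\to[0,1]$, with $f_N\wto f$ and
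$\sup_N\cE_N(f_N)<\infty$. Then, for every fixed $x\ge1$, we have
$f_N(x)\to f(0)$ and $f_N(N-x)\to f(1)$.
\end{lem}

\begin{proof}
The function $f$ is continuous by Lemma \ref{lem:form} and (S2). By reflection,
it is enough to treat the left endpoint. Let $M_\ell$ be the average of $f_N$
over $\{1,\dots,\ell\}$. For $x\ge2$,
\[
M_x-M_{x-1}=\frac{f_N(x)-M_{x-1}}x=\sum_{y=1}^{x-1}\frac{f_N(x)-f_N(y)}{x(x-1)}.
\]
Summing over $2\le x\le\ell$ gives \eqref{eq:key}. By the Cauchy--Schwarz
inequality,
\begin{align*}
|M_\ell-f_N(1)|^2
&\le\sum_{1\le y<x\le\ell}\frac{(f_N(x)-f_N(y))^2}{(x-y)^{1+\gamma}}\;
\sum_{1\le y<x\le\ell}\frac{(x-y)^{1+\gamma}}{x^2(x-1)^2}\\
&\le\frac{N^{1-\gamma}}{c_\gamma}\,\cE_N(f_N)\sum_{x=2}^\ell x^{\gamma-2}
\le\frac{\cE_N(f_N)}{c_\gamma(\gamma-1)}\Big(\frac\ell N\Big)^{\gamma-1}.
\end{align*}
Take $\ell=\lfloor\epsilon N\rfloor$ with $\epsilon\in(0,1)$. Weak convergence
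gives $M_\ell\to\epsilon^{-1}\int_0^\epsilon f$, so
\[
\limsup_{N}\Big|f_N(1)-\frac1\epsilon\int_0^\epsilon f(u)\,du\Big|
\lesssim\epsilon^{(\gamma-1)/2}.
\]
Letting $\epsilon\to0$, we obtain $f_N(1)\to f(0)$. For fixed $x\ge2$, keeping
only the pair $\{1,x\}$ in $\cE_N(f_N)$ gives
$p(x-1)(f_N(x)-f_N(1))^2\le N^{1-\gamma}\cE_N(f_N)\to0$.
\end{proof}

\subsection{The reservoir terms}\label{sec:res}

We only discuss the left reservoir, since the right one is obtained by the
reflection $x\mapsto N-x$. Comparison with an integral gives
$0\le R(x)-c_\gamma\gamma^{-1}x^{-\gamma}\le c_\gamma x^{-1-\gamma}$. It follows
that
\begin{gather}
k_N^-(x)\lesssim N^{-\max\{\theta,0\}}(x/N)^{-\gamma},\label{eq:k1}\\
k_N^-\to\kappa r^-\ \text{ locally uniformly on $(0,1)$, if $\theta\le0$}.
\label{eq:k2}
\end{gather}
The sum $\sum_{x<N}R(x)$ is $O(N^{1-\gamma})$ if $\gamma<1$, is $O(\log N)$ if
$\gamma=1$, and tends to $m$ if $\gamma>1$. Hence
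\begin{equation}\label{eq:k3}
\la k_N^-,1\ra=\kappa N^{\gamma-1-\theta}\sum_{x<N}R(x)\longrightarrow
\begin{cases}0&\text{in (Neu)},\\ \kappa m&\text{in (Rob)}.\end{cases}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
Since $a_N\le1$, Lemma \ref{lem:form} bounds the terms containing $\cE_N$. If
$G\in C^1([0,1])$ and $G(0)=0$, then \eqref{eq:k1} gives
\[
\la k_N^-,(G^N)^2\ra\lesssim\frac{\|G'\|_\infty^2}N
\sum_{x\in\Lambda_N}\Big(\frac xN\Big)^{2-\gamma}\le\|G'\|_\infty^2 .
\]
This applies to $h-\alpha$ and to every $G\in C_c^\infty((0,1))$. In (Neu) and
(Rob), \eqref{eq:k3} gives $\la k_N^-,(G^N)^2\ra\lesssim\|G\|_\infty^2$ for
every $G\in\cC$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:static}]
We prove a) and b) term by term. If $\theta\ge0$, then $a_N=1$ and
$\cE_N(f_N)$ is bounded, so Lemma \ref{lem:form} deals with the bulk terms. If
$\theta<0$, the bulk term is absent from $J$ and $B$, and
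\[
|a_N\cE_N(f_N,G^N)|^2\le J_N(f_N)\,a_N\cE_N(G^N)\lesssim a_N\to0 .
\]
It remains to prove c) and, for $G\in\cC$, that
\begin{align}
\int(f-\alpha)^2d\nu^-&\le\liminf_N\la k_N^-,(f_N-\alpha)^2\ra,\label{eq:r1}\\
\int(f-\alpha)G\,d\nu^-&=\lim_N\la k_N^-(f_N-\alpha),G^N\ra.\label{eq:r2}
\end{align}

\emph{Regimes \textup{(RD)} and \textup{(Reac)}.} By \eqref{eq:k2}, we can apply
(W) with $F_N=f_N-\alpha$ and $\omega_N=(k_N^-)^{1/2}$, which gives
\eqref{eq:r1}. Since $G$ has compact support, $k_N^-G^N\to\kappa r^-G$
uniformly, which gives \eqref{eq:r2}.

\emph{Regime \textup{(Neu)}.} Here $\nu^-=0$, and both right-hand sides vanish
by \eqref{eq:k3}.

\emph{Regime \textup{(Rob)}.} Here $k_N^-(x)/N=\kappa R(x)$, which is summable
with sum $\kappa m$. By Lemma \ref{lem:trace} and dominated convergence,
\begin{align*}
\kappa\sum_{x<N}R(x)(f_N(x)-\alpha)^2&\to\kappa m\,(f(0)-\alpha)^2,\\
\kappa\sum_{x<N}R(x)(f_N(x)-\alpha)G(\tfrac xN)&\to\kappa m\,(f(0)-\alpha)G(0).
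\end{align*}
These limits give \eqref{eq:r1} and \eqref{eq:r2}.

\emph{Regime \textup{(Dir)}.} Here $\nu^-=0$, so \eqref{eq:r1} is trivial. Since
$\theta>0$ and $G$ has compact support, \eqref{eq:k1} shows that
$k_N^-G^N\to0$ uniformly, which gives \eqref{eq:r2}. Finally, keeping only the
site $x=1$ in the left reservoir term of $J_N$, we get
\[
\kappa R(1)\,N^{\gamma-1-\theta}\,(f_N(1)-\alpha)^2\le J_N(f_N)\lesssim1 .
\]
As $\theta<\gamma-1$, this forces $f_N(1)\to\alpha$. By Lemma \ref{lem:trace},
$f(0)=\alpha$. In the same way $f(1)=\beta$, which proves c).
\end{proof}

\end{document}
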